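# Choreography realizability is undecidable: a classification of mailbox topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A choreography is a regular language of send sequences. It is *realizable* if some system of peers, each with one FIFO mailbox, produces exactly these sequences. A decision procedure was published in 2012, but Finkel and Lozes refuted the small-model property behind it, which reopened the problem. We prove that realizability is undecidable, already for three peers. We also classify all communication topologies. If a topology contains a pattern that we call a *bypass*, realizability over it is $\Pi^0_1$-complete. Otherwise it is decidable, and mailboxes of capacity one suffice for the test. The same classification holds for send-synchronizability. In particular, that problem is decidable on all acyclic topologies, including the open case of multitrees.

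## 1. The problems

A *topology* is a finite directed graph $G$ without self-loops. Its vertices are *peers* and its edges are *channels*. An alphabet over $G$ is a finite set $\Sigma$ of *messages*, each assigned to a channel, which determines its sender and recipient. The *inputs* $I_p$ of a peer $p$ are the messages addressed to $p$, and its *outputs* $O_p$ are those sent by $p$. Put $\Sigma_p=I_p\cup O_p$. We write $v|_\Gamma$ for the projection of a word $v$ on $\Gamma\subseteq\Sigma$, and $v|_p$ for $v|_{\Sigma_p}$.

A *system* is a family $S=(K_p)_p$ of nonempty prefix-closed languages $K_p\subseteq\Sigma_p^*$. It is *finite-state* if these languages are regular. Each peer has one FIFO mailbox, initially empty. The action $!m$, performed by the sender of $m$, appends $m$ to the recipient's mailbox. The action $?m$, performed by the recipient, removes $m$ from the head of that mailbox. The *history* of a peer is the sequence of its own actions, with the signs erased. An *execution* is a finite sequence of actions that respects the mailboxes and in which the history of each $p$ lies in $K_p$.

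The *conversation* of an execution is its sequence of sent messages. Let $\mathrm{Conv}(S)$ be the set of all conversations. Let $\mathrm{Conv}_k(S)$ be the set of conversations of *$k$-bounded* executions, in which no mailbox ever holds more than $k$ messages. In a *rendezvous* execution every send is immediately followed by its receive. The conversations of these executions form the set
$$\mathrm{Sync}(S)=\{v\in\Sigma^*: v|_p\in K_p\text{ for all }p\}.$$
Clearly $\mathrm{Sync}(S)\subseteq\mathrm{Conv}_1(S)\subseteq\mathrm{Conv}(S)$.

A *choreography*, or *conversation protocol*, is a nonempty prefix-closed regular language $L\subseteq\Sigma^*$, given by a finite automaton. Its *projected system* is $S_L=(L|_p)_p$. We study two problems.

- **Realizability.** Given a choreography $L$, is there a system $S$ with $\mathrm{Conv}(S)=L$?
- **Send-synchronizability.** Given a finite-state system $S$, is $\mathrm{Conv}(S)=\mathrm{Sync}(S)$?

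Some formulations require the implementation to be finite-state, or *well formed* in the sense that every mailbox can always be emptied. Lemma 4 shows that these requirements do not change the problem.

### Previous results

Realizability goes back to Bultan, Fu, Hull and Su [6] and to Fu, Bultan and Su [11], who gave sufficient conditions. Basu and Bultan [2] claimed that send-synchronizability can be decided by inspecting 1-bounded executions. Basu, Bultan and Ouederni [4] made the corresponding claim for realizability; see also [3]. The following has been proved since.

- Finkel and Lozes [10] refuted the small-model property of [2] and noted that mailbox realizability is therefore open. They proved that synchronizability is undecidable for peer-to-peer queues and decidable on oriented rings.
- Di Giusto, Laversa and Peters [9] proved that mailbox send-synchronizability is decidable on trees. They conjectured that this extends to multitrees, a subclass of the acyclic topologies.
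- Delpy, Muscholl and Sutre [8] proved that mailbox send-synchronizability is undecidable in general and decidable for 1-schedulable systems. They named realizability as a problem for further work.

The undecidability theorem of [8] does not by itself settle realizability. It concerns a given system, whereas a choreography may be realized by any system.

Schewe, Aït-Ameur and Benyagoub [14] state, in their own formalization, that realizability is decidable. We discuss this in Section 6.1. There are also undecidability results for message sequence graphs [1, 13], and decidability results for protocols with sender-driven choice, including over mailboxes [12]. These concern a different problem, in which the specification is first closed under reorderings of events. Here a regular set of send sequences must be matched exactly.

## 2. New results

Let $\mathrm{Anc}(p)$ be the set of peers that have a directed path to $p$, including $p$. The *port graph* $H_p$ has:

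- two vertices $s^{\rm in},s^{\rm out}$ and an arc $s^{\rm in}\to s^{\rm out}$, for each $s\in\mathrm{Anc}(p)\setminus\{p\}$;
- both arcs $s^{\rm out}\to t^{\rm in}$ and $t^{\rm in}\to s^{\rm out}$, for each channel $(s,t)$ between two such peers.

A **bypass** of $p$ is a directed path in $H_p$ from $q^{\rm out}$ to $r^{\rm in}$, where $(q,p)$ and $(p,r)$ are channels. We allow $q=r$. Informally, a bypass lets the other peers learn that a message to $p$ was sent before a message from $p$. Its existence can be checked in polynomial time.

**Theorem 1.** *Let $G$ be a topology.*

**(a)** *Suppose that $G$ has no bypass. A choreography $L$ over $G$ is realizable if and only if $\mathrm{Conv}_1(S_L)=L$. A system $S$ over $G$ is send-synchronizable if and only if $\mathrm{Conv}_1(S)=\mathrm{Sync}(S)$. Both problems are in PSPACE, and realizability is in polynomial time when $L$ is given by a deterministic automaton. These bounds also hold when $G$ is part of the input.*

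**(b)** *Suppose that $G$ has a bypass. Then realizability and send-synchronizability over $G$ are both $\Pi^0_1$-complete, and hence undecidable.*

The theorem has the following consequences.

1. **Realizability is undecidable for three peers and decidable for two.** In the topology $1\rightleftarrows2\rightleftarrows3$, the path $2^{\rm out},3^{\rm in},3^{\rm out},2^{\rm in}$ is a bypass of peer 1. A topology with two peers has no bypass.
2. **Both problems are decidable on every acyclic topology.** A bypass of $p$ requires a successor of $p$ in $\mathrm{Anc}(p)$. This proves the decidability for multitrees conjectured in [9].
3. **The 1-bounded test is correct exactly on the topologies without a bypass.** On every other topology, no computable bound on mailbox size gives a correct test, because $\mathrm{Conv}_k(S)$ is effectively regular for finite-state $S$.
4. **Decidability extends beyond rings and acyclic graphs.** The ring $1\to2\to3\to4\to1$ with the extra channel $1\to4$ has no bypass. With the extra channel $1\to3$ instead, peer 2 has one.

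Section 6 settles three other formulations: with stable configurations, with accepting states, and with peer-to-peer queues.

**Sources of the method.** Our starting point is the approach of Delpy, Muscholl and Sutre to round-based mailbox communication [7]. In a mailbox, the order of sends determines the order of receives. One can therefore work with automata on send sequences and look for a minimal violation. They track causality between sends through three kinds of link: a common sender, a common mailbox, and a receive followed by a send. The port graph records which chains of these links a topology allows. If no chain can get around a peer, we reduce a minimal violation to one delayed message. If one can, we use it to expose an unbounded queue.

The order $\sqsubseteq$ and Lemma 3 below are variants of the "prepone" and "join" constructions of [6]. Mailbox order is also used to observe asynchrony in [8, 10].

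## 3. Conversations are locally determined

Fix a peer $p$. For $x,y\in\Sigma_p^*$, write $y\sqsubseteq x$ if

1. $y$ and $x$ have the same sequence of outputs;
2. the sequence of inputs of $y$ is a prefix of that of $x$;
3. for every $k$, the $k$-th output is preceded by no more inputs in $y$ than in $x$.

This is a partial order. It says that $p$ can have history $y$ when the messages involving $p$ were sent in the order $x$. Write $y\preceq x$ if, in addition, the two input sequences are equal.

Write $y\sqsubseteq_1x$ if one of the following holds, where $a$ is an input and $b$ is an output:
$$x=y;\qquad x=ya;\qquad y=z\,ba\,z'\ \text{ and }\ x=z\,ab\,z'.$$
We call the last case a *swap*. Clearly $y\sqsubseteq_1x$ implies $y\sqsubseteq x$.

**Lemma 2.** *Let $y\sqsubseteq x$.*

*(a) Either $y$ is a prefix of $x$, or $y=zby'$ and $x=zax'$ for an output $b$ and an input $a$.*

*(b) The word $x$ is obtained from $y$ by $\sqsubseteq_1$-steps. If $y\preceq x$, swaps suffice.*

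*(c) $y|_\Gamma\sqsubseteq x|_\Gamma$ for every $\Gamma\subseteq\Sigma_p$.*

*Proof.* (a) We have $|y|\le|x|$. So if $y$ is not a prefix of $x$, there is a first position where they differ. By conditions 1 and 2, one of the two letters there is an input and the other is an output. By condition 3, the output is not the letter of $x$.

(b) First append the missing inputs to $y$, so that $y\preceq x$. If $y\ne x$, decompose the words as in (a). The first input of $y'$ is $a$. Swap it leftwards until it directly follows $z$. The outputs that it passes come after $za$ in $x$. Hence the new word is still $\preceq x$, and it has a longer common prefix with $x$. Repeat.

(c) Projection preserves $\sqsubseteq_1$, so this follows from (b). ∎

**Lemma 3.** *Let $S=(K_p)_p$ be a system.*

*(a) Let $y_p\in K_p$ for each $p$. There is an execution with conversation $v$ and histories $(y_p)_p$ if and only if $y_p\sqsubseteq v|_p$ for all $p$.*

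*(b) Let $v\in\mathrm{Conv}(S)$ and $b\in O_p$. Then $vb\in\mathrm{Conv}(S)$ if and only if $yb\in K_p$ for some $y\sqsubseteq v|_p$.*

*Proof.* (a) A peer receives messages in the order in which they were sent to it, and only after they were sent. This gives necessity.

Conversely, perform the sends in the order $v$. Just before the $k$-th send of $p$, let $p$ perform those receives that precede the $k$-th output in $y_p$ and have not yet been performed. By conditions 2 and 3, these messages have been sent and are at the front of the mailbox in the right order. Perform the remaining receives of each $y_p$ at the end.

(b) For necessity, let $y$ be the history of $p$ just before the last send. For sufficiency, take any execution with conversation $v$. By (a), we may replace the history of $p$ by $y$ and keep the other histories. Then $p$ sends $b$. ∎

A system is *input-enabled* if $K_pI_p\subseteq K_p$ for all $p$. When its peers are given by deterministic automata, each peer can receive every pending message at any time. Such a system is in particular well formed.

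**Lemma 4.** *For a choreography $L$, the following are equivalent.*

1. *$L$ is realizable.*
2. *Whenever $v\in L$, $wb\in L$, $b\in O_p$ and $w|_p\sqsubseteq v|_p$, we have $vb\in L$.*
3. *$\mathrm{Conv}(S_L)=L$.*
4. *$L$ is realized by a finite-state input-enabled system.*

*Proof.* (1⇒2) Let $\mathrm{Conv}(S)=L$. Lemma 3(b), applied to $wb$, gives $y\sqsubseteq w|_p$ with $yb\in K_p$. Since $y\sqsubseteq v|_p$, the same lemma gives $vb\in L$.

(2⇒3) We have $L\subseteq\mathrm{Sync}(S_L)\subseteq\mathrm{Conv}(S_L)$. For the converse, use induction on length. Let $vb\in\mathrm{Conv}(S_L)$ with $v\in L$ and $b\in O_p$. There is $y\sqsubseteq v|_p$ with $yb\in L|_p$. As $L$ is prefix-closed, there is $wb\in L$ with $w|_p=y$. Hence $vb\in L$.

(3⇒4) Replace each $L|_p$ by $(L|_p)I_p^*$. This adds no history that ends in an output. By Lemma 3(b), the set of conversations is unchanged.

(4⇒1) This is immediate. ∎

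A failure of condition 2 has a finite, checkable witness. So does a failure of send-synchronizability. Both problems are therefore in $\Pi^0_1$.

## 4. Topologies without a bypass

**Lemma 5.** *Suppose that $p$ has no bypass. Let $v\in\Sigma^*$ satisfy $v|_p=z\,ab\,z'$, with $a\in I_p$ and $b\in O_p$. Then there is a word $v'$ with $|v'|\le|v|$ and $v'|_p=z\,ba\,z'$ such that, for each peer $s\ne p$, either $v|_s\sqsubseteq v'|_s$ or $s$ sends nothing in $v'$.*

*Proof.* Delete from $v$ all messages whose sender is outside $\mathrm{Anc}(p)$. Their recipients are also outside $\mathrm{Anc}(p)$, so the projections on the peers of $\mathrm{Anc}(p)$ do not change. Write the resulting word as $v_1\,aub\,v_2$, where $v_1|_p=z$ and $u|_p=\varepsilon$.

Let $q$ be the sender of $a$, and let $Z$ be the set of vertices reachable from $q^{\rm out}$ in $H_p$. Call a message of $aub$ *late* if its sender $t$ satisfies $t\ne p$ and $t^{\rm out}\in Z$. Call it *early* otherwise. Thus $a$ is late and $b$ is early. Let $u_{\rm e}$ and $u_{\rm l}$ be the subsequences of early and late messages of $u$, and put
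$$v'=v_1\,u_{\rm e}\,b\,a\,u_{\rm l}\,v_2.$$
Then $v'|_p=z\,ba\,z'$, and peers outside $\mathrm{Anc}(p)$ send nothing in $v'$.

Now let $s\in\mathrm{Anc}(p)\setminus\{p\}$. An output of $s$ in $aub$ is late exactly when $s^{\rm out}\in Z$. We claim that an input of $s$ in $aub$ is late exactly when $s^{\rm in}\in Z$.

- If its sender is $t\ne p$, this holds because $t^{\rm out}$ and $s^{\rm in}$ are joined in both directions.
- If its sender is $p$, the message is $b$, which is early. Also $s^{\rm in}\notin Z$, since otherwise $p$ would have a bypass.

Finally, $s^{\rm in}\in Z$ implies $s^{\rm out}\in Z$. This leaves two cases. If all messages of $s$ in $aub$ have the same status, then $v'|_s=v|_s$. Otherwise its inputs are early and its outputs are late. Then the reordering only moves inputs of $s$ leftwards past outputs, so $v|_s\sqsubseteq v'|_s$. ∎

**Proposition 6.** *Let $S=(K_p)_p$ be a system over a topology without a bypass. Let $L\subseteq\mathrm{Sync}(S)$ be nonempty and prefix-closed. The following are equivalent.*

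1. *$\mathrm{Conv}(S)=L$.*
2. *$\mathrm{Conv}_1(S)=L$.*
3. *Whenever $v\in L$, $b\in O_p$, $yb\in K_p$ and $y\sqsubseteq_1v|_p$, we have $vb\in L$.*

*Proof.* (1⇒2) This follows from $L\subseteq\mathrm{Sync}(S)\subseteq\mathrm{Conv}_1(S)\subseteq\mathrm{Conv}(S)$.

(2⇒3) Start from the rendezvous execution of $v$ and modify it as follows.

- If $v|_p=y$, change nothing.
- If $v|_p=ya$, omit the last receive of $p$.
- If $y=z\,b'a\,z'$ and $v|_p=z\,ab'\,z'$, delay the receive of this $a$ until just after the send of $b'$. No other message is sent to $p$ in the meantime.

We obtain a 1-bounded execution in which $p$ has history $y$. At its end, the mailboxes of all other peers are empty. Now $p$ sends $b$, so $vb\in\mathrm{Conv}_1(S)=L$.

(3⇒1) Suppose not, and let $vb$ be a shortest word of $\mathrm{Conv}(S)\setminus L$, with $b\in O_p$. Every conversation of length at most $|v|$ lies in $L$. By Lemma 3(b), there is $y\sqsubseteq v|_p$ with $yb\in K_p$. By Lemma 2(b), there is a chain
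$$y=x_k\sqsubseteq_1x_{k-1}\sqsubseteq_1\dots\sqsubseteq_1x_0=v|_p,\qquad k\ge1.$$

We construct words $v_0,\dots,v_k\in L$ with $|v_i|\le|v|$ and $v_i|_p=x_i$. Put $v_0=v$, and suppose that $v_i$ is given. If $x_{i+1}$ is a prefix of $x_i$, take a suitable prefix of $v_i$. Otherwise the step is a swap, and we take the word $v_{i+1}$ given by Lemma 5.

To see that this word is a conversation, apply Lemma 3(a). For $p$, use the history $y\sqsubseteq x_{i+1}$. For $s\ne p$, use $v_i|_s$ or $\varepsilon$, according to the two cases of Lemma 5. Here $v_i|_s\in K_s$ because $v_i\in\mathrm{Sync}(S)$. So $v_{i+1}$ is a conversation of length at most $|v|$, and hence $v_{i+1}\in L$.

Now go back along the chain, starting from $x_kb\in K_p$. If $x_{i+1}b\in K_p$, condition 3 gives $v_ib\in L\subseteq\mathrm{Sync}(S)$, and therefore $x_ib\in K_p$. At $i=0$ we obtain $vb\in L$, a contradiction. ∎

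**Proof of Theorem 1(a).** For realizability, apply Proposition 6 to $S_L$ and $L$, and use Lemma 4. For send-synchronizability, apply it to $S$ and $L=\mathrm{Sync}(S)$.

For the complexity bounds, we test condition 3. For each $b\in O_p$, the language
$$\{v:\ yb\in K_p\text{ for some }y\sqsubseteq_1v|_p\}$$
has a nondeterministic automaton of polynomial size. This automaton ignores letters outside $\Sigma_p$, simulates an automaton for $K_p$, and holds back at most one input. We must check that the language is disjoint from $\{v\in L:vb\notin L\}$.

If $L$ is given by a deterministic automaton, this is reachability in a graph of polynomial size. Otherwise we construct the subset automaton of $L$ on the fly, in polynomial space. For $L=\mathrm{Sync}(S)$, we use the product of the subset automata of the peers in the same way. ∎

## 5. Topologies with a bypass

### 5.1 Queue automata

A *queue automaton* has finitely many states, a queue alphabet $A$, and a finite set $T$ of transitions. Each transition either writes one letter to the queue or reads one letter from it. The automaton *accepts* if it has a run from its initial state to its final state that starts and ends with an empty queue. Acceptance is $\Sigma^0_1$-complete, by the classical simulation of a Turing tape by a queue (see [5, 10]).

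Fix $a_0\in A$. By adding fresh states, we may assume two things.

- Every path from the initial to the final state begins with transitions $t_1t_2t_3t_4$ that write $a_0$, write $a_0$, read $a_0$ and read $a_0$.
- No transition leaves the final state. For this, append a write and a read of $a_0$ that lead to a new final state.

For $t\in T$, let $\alpha(t)$ be the letter read and $\beta(t)$ the letter written; one of the two is $\varepsilon$. For a path $\pi=t_1\cdots t_N$ from the initial to the final state, put
$$x_\pi=t_1\,\beta(t_1)\cdots t_N\,\beta(t_N),\qquad y_\pi=\alpha(t_1)\,t_1\cdots\alpha(t_N)\,t_N.$$
Let $X$ be the set of all $x_\pi$, and $Y$ the set of all $y_\pi$. Both are regular. They are disjoint, since $x_\pi$ begins with $t_1a_0$ and $y_\pi$ begins with $t_1t_2$.

Regard the letters of $A$ as inputs and those of $T$ as outputs. The path $\pi$ is an accepting run exactly when two conditions hold. First, the word read equals the word written. Second, for every $k$, the transitions $t_1,\dots,t_k$ read no more letters than $t_1,\dots,t_{k-1}$ write. In other words,
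$$\pi\text{ is an accepting run}\iff y_\pi\preceq x_\pi.\tag{1}$$

We will build a system in which the other peers certify that the messages to and from $p$ were *sent* in an order encoding a word of $X\cup Y$. Peer $p$ may then send a special message $\top$ if it *handled* them in an order encoding a word of $Y$. By (1), it can do so after a sending order from $X$ only if the queue automaton accepts.

### 5.2 A chain of channels

Fix a bypass of $p$ from $q^{\rm out}$ to $r^{\rm in}$. An ordered pair of channels $(e,f)$ is

- a *sender link* owned by $s$, if $s$ is the source of both;
- a *mailbox link* owned by $s$, if $s$ is the target of both;
- a *relay link* owned by $s$, if $s$ is the target of $e$ and the source of $f$.

**Lemma 7.** *There are channels $e_1,\dots,e_n$, not necessarily distinct, and an index $1<\ell<n$ such that:*

- *all endpoints lie in $\mathrm{Anc}(p)$, and no $e_i$ has source $p$;*
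- *$e_1$ and $e_n$ have target $r$, and $e_\ell$ has target $p$;*
- *each pair $(e_i,e_{i+1})$ is a link.*

*Proof.* List the channels $f_1,\dots,f_k$ whose arcs the bypass uses, in order. Then $k\ge1$, the source of $f_1$ is $q$, and the target of $f_k$ is $r$. Two consecutive channel arcs either meet at a vertex $s^{\rm out}$, or meet at a vertex $s^{\rm in}$, or are separated by an arc $s^{\rm in}\to s^{\rm out}$. These are the three kinds of link.

Let $g_1,\dots,g_j$ be a shortest directed path from $r$ to $p$ in $G$. The sequence
$$f_k,\ g_1,\dots,g_j,\ (q,p),\ f_1,\dots,f_k$$
has the required properties, with $e_\ell=(q,p)$. ∎

For each $i<n$, fix one kind and the corresponding owner for $(e_i,e_{i+1})$, and call this *link $i$*. Also fix a spanning tree of $\mathrm{Anc}(p)$ with root $p$, in which every other peer has a channel to its parent.

### 5.3 The system

Let $\dashv$ be a new end marker. We use the following distinct messages.

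| Messages | Channel |
|---|---|
| $C_i=\{c_i^a:a\in A\cup\{\dashv\}\}$, for $1\le i\le n$ | $e_i$ |
| the transitions $t\in T$, and $\top$ | $(p,r)$ |
| $\mathrm{ok}_s$, for $s\in\mathrm{Anc}(p)\setminus\{p\}$ | from $s$ to its parent |

The sets $C_1,\dots,C_n,T$ are called *classes*. Each class has a single sender. The *terminal* messages are the messages $c_i^\dashv$ and the transitions that enter the final state.

Define three morphisms that fix each $t\in T$ and map $a\in A\cup\{\dashv\}$ to
$$\theta(a)=c_1^ac_2^a\cdots c_n^a,\qquad\varphi(a)=c_1^ac_n^a,\qquad\psi(a)=c_\ell^a.$$

**Link tests.** For $i<n$, put
$$D_i=C_i\cup C_{i+1},\qquad Q_i=\{c_i^ac_{i+1}^a:a\in A\},\qquad W_i=Q_i^*\,c_i^\dashv c_{i+1}^\dashv.$$
The language $W_i$ describes the intended behaviour of link $i$. The test that its owner applies is
$$\widehat W_i=\begin{cases}W_iD_i^*&\text{for a sender or mailbox link},\\ W_iD_i^*\ \cup\ Q_i^*C_iC_iD_i^*&\text{for a relay link}.\end{cases}$$
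We call a word of $Q_i^*C_iC_i$ an *overrun*. Accepting overruns makes the test upward closed under $\sqsubseteq$. Lemma 9 will show that no overrun occurs when all tests pass.

For $s\in\mathrm{Anc}(p)$, let $R_s$ be the set of words $h\in\Sigma_s^*$ such that:

- **(R1)** $h$ contains $\mathrm{ok}_{s'}$ for every child $s'$ of $s$;
- **(R2)** $h|_{D_i}\in\widehat W_i$ for every link $i$ owned by $s$;
- **(R3)** if $s=r$, then $h|_{C_1\cup C_n\cup T}$ has a prefix $\varphi(z{\dashv})$ with $z\in X\cup Y$.

Each $R_s$ is regular and is closed under appending letters.

**Guards.** Every message has a *guard*, which is a regular condition on the preceding history $h$ of its sender.

- For a message in a class: $h$ contains no terminal message of that class.
- For $\mathrm{ok}_s$: $h\in R_s$.
- For $\top$: $h\in R_p$ and $h|_{C_\ell\cup T}\in\psi(Y{\dashv})$.

For each peer $s$, let $K_s$ consist of all histories in which every output satisfies its guard. Put
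$$S=(K_s)_s,\qquad L=\mathrm{Sync}(S).$$
The system $S$ is finite-state and input-enabled, and $L$ is a choreography. Both are computable from the queue automaton. For $v\in L$ and $b\in O_s$,
$$vb\in L\iff v|_s\text{ satisfies the guard of }b.\tag{2}$$

### 5.4 Two properties of the guards

**Lemma 8.** *Each $R_s$ is upward closed under $\sqsubseteq$. So is the guard of every message other than $\top$.*

*Proof.* The guards of class messages depend only on the sequence of outputs. Conditions (R1) and (R3) depend only on the sequence of inputs, and they are preserved when that sequence is extended. By Lemma 2(c), it remains to show that $\widehat W_i$ is upward closed for the order of its owner.

Let $y\in\widehat W_i$ and $y\sqsubseteq x$, with $x\in D_i^*$. For a sender or mailbox link, $D_i$ consists only of outputs or only of inputs. Then $y$ is a prefix of $x$, so $x\in\widehat W_i$.

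For a relay link, $C_i$ consists of inputs and $C_{i+1}$ of outputs. Let $g$ be a prefix of $y$ that is in $W_i$ or is an overrun. If $g$ is a prefix of $x$, we are done. Otherwise, by Lemma 2(a), the first difference is at a position where $g$ has a letter of $C_{i+1}$ and $x$ has a letter of $C_i$. The common prefix before this position lies in $Q_i^*C_i$. Hence $x$ begins with an overrun. ∎

**Lemma 9.** *If $v\in L$ and $v|_p\in R_p$, then $v|_{C_\ell\cup T}=\psi(z{\dashv})$ for some $z\in X\cup Y$.*

*Proof.* If $\mathrm{ok}_s$ occurs in $v$, its guard shows that a prefix of $v|_s$ lies in $R_s$, and hence $v|_s\in R_s$. Using (R1) and going down the tree, we get $v|_s\in R_s$ for all $s\in\mathrm{Anc}(p)$. In particular, $v|_{D_i}\in\widehat W_i$ for every $i<n$.

By the guards, no message of a class follows a terminal message of that class in $v$. The prefix in (R3) contains a terminal message of each of $C_1$, $C_n$ and $T$. Therefore
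$$v|_{C_1\cup C_n\cup T}=\varphi(z{\dashv})\quad\text{for some }z\in X\cup Y.\tag{3}$$
For the same reason, if $v|_{D_i}$ has a prefix in $W_i$, it equals that prefix. Thus, for each $i<n$,
$$v|_{D_i}\in W_i\quad\text{or}\quad v|_{D_i}\text{ begins with an overrun}.\tag{4}$$

We now exclude overruns. Suppose there is one, and let $u$ be the shortest prefix of $v$ such that $u|_{D_i}$ is an overrun for some $i$. The last letter of $u$ lies in $C_i$, so $i$ is unique. Every proper prefix of an overrun of link $j$ is a prefix of a word of $W_j$. By (4) and the choice of $u$, it follows that $u|_{D_j}$ is a prefix of a word of $W_j$ for every $j\ne i$.

Let $N_j$ be the number of letters of $C_j$ in $u$. Then $N_j\ge N_{j+1}$ for $j\ne i$, and $N_i=N_{i+1}+2$. Hence $N_1\ge N_n+2$. But by (3), the letters of $C_1$ and $C_n$ alternate in $v$, so $N_1\le N_n+1$. This is a contradiction.

Consequently $v|_{D_i}\in W_i$ for all $i<n$. The classes $C_1,\dots,C_n$ therefore occur equally often in $v$. For each $k$, their $k$-th messages carry the same letter and occur in the order $C_1,\dots,C_n$. In particular, the $k$-th message of $C_\ell$ lies between the $k$-th messages of $C_1$ and $C_n$. By (3), no message of $T$ lies in that interval. It follows that $v|_{C_\ell\cup T}=\psi(z{\dashv})$. ∎

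### 5.5 Proof of Theorem 1(b)

**If the queue automaton does not accept, then $\mathrm{Conv}(S)=L$.**

We have $L=\mathrm{Sync}(S)\subseteq\mathrm{Conv}(S)$. For the converse, use induction on length. Let $vb\in\mathrm{Conv}(S)$ with $v\in L$ and $b\in O_s$. By Lemma 3(b), some $y\sqsubseteq v|_s$ satisfies the guard of $b$. If $b\ne\top$, then Lemma 8 and (2) give $vb\in L$.

Let $b=\top$. Then $y\in R_p$, and $y|_{C_\ell\cup T}=\psi(y_\pi{\dashv})$ for some path $\pi$. Lemma 8 gives $v|_p\in R_p$. Lemma 9 then gives $v|_{C_\ell\cup T}=\psi(z{\dashv})$ with $z\in X\cup Y$. By Lemma 2(c),
$$\psi(y_\pi{\dashv})\sqsubseteq\psi(z{\dashv}).$$
The output sequences agree, so $z\in\{x_\pi,y_\pi\}$. Each input sequence ends with its only end marker, so the input sequences agree as well. Thus $y_\pi\preceq z$. Since $\pi$ is not an accepting run, (1) excludes $z=x_\pi$. So $z\in Y$, the word $v|_p$ satisfies the guard of $\top$, and $v\top\in L$.

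In this case $L$ is realizable and $S$ is send-synchronizable.

**If the queue automaton accepts, then $L$ is not realizable.**

Let $\pi$ be an accepting run. Let $\omega$ list all the messages $\mathrm{ok}_s$, with children before their parents. Put
$$v=\theta(x_\pi{\dashv})\,\omega,\qquad w=\theta(y_\pi{\dashv})\,\omega.$$
For $z\in\{x_\pi,y_\pi\}$, the word $\theta(z{\dashv})$ satisfies all the class guards. Its projection on each $D_i$ lies in $W_i$, and its projection on $C_1\cup C_n\cup T$ is $\varphi(z{\dashv})$. Hence the guards of the messages in $\omega$ are satisfied in turn. So $v,w\in L$ and $v|_p,w|_p\in R_p$. Since $y_\pi\in Y$ and $x_\pi\notin Y$, (2) gives
$$w\top\in L,\qquad v\top\notin L.$$

No $e_i$ has source $p$. So each $\theta(a)|_p$ is a block of inputs of $p$, and so is $\omega|_p$. Each $t\in T$ is an output of $p$. By (1) we have $y_\pi\preceq x_\pi$, and therefore $w|_p\sqsubseteq v|_p$. This violates condition 2 of Lemma 4, so no system realizes $L$. In particular, $\mathrm{Conv}(S)\ne L=\mathrm{Sync}(S)$.

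We have reduced non-acceptance of queue automata to both problems over $G$. Both problems lie in $\Pi^0_1$, so both are $\Pi^0_1$-complete. ∎

The choreographies in this reduction satisfy $L\subseteq\mathrm{Sync}(S_L)\subseteq\mathrm{Sync}(S)=L$. Realizability is thus undecidable even for choreographies whose projected system implements them correctly under rendezvous communication.

## 6. Other formulations

### 6.1 Stable configurations

Finkel and Lozes [10] also consider a stronger form of synchronizability, which compares the states reached when all mailboxes are empty. One can require this property of the projected system.

Fix finite automata, possibly nondeterministic and with all states accepting, for the languages $K_p=L|_p$. Let $\delta_p(h)$ be the set of states reached on $h$. An execution with conversation $v$ *conforms* if $v\in\mathrm{Sync}(S_L)$ and, in case it ends with all mailboxes empty, each $p$ ends in a state of $\delta_p(v|_p)$. The stronger property says that all executions conform.

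**Proposition 10.** *Over any topology, if all 1-bounded executions of $S_L$ conform, then all its executions conform. Hence the stronger property is decidable for projected systems.*

*Proof.* Fix $p$ and write $\delta=\delta_p$. Suppose that $za,zb\in K_p$, for an input $a$ and an output $b$. Choose $va\in L$ with $v|_p=z$, and execute $v$ by rendezvous.

Both $!b\,!a$ and $!a\,!b$ are 1-bounded continuations. Hence $vba$ and $vab$ lie in $\mathrm{Sync}(S_L)$, and in particular $zba\in K_p$. So $!a\,!b\,?a\,?b$ is also a 1-bounded continuation. It empties all mailboxes, and $p$ can end in any state of $\delta(zba)$. Thus $\emptyset\ne\delta(zba)\subseteq\delta(zab)$. By induction on $u\in O_p^*$,
$$za,\ zu\in K_p\quad\Longrightarrow\quad\emptyset\ne\delta(zua)\subseteq\delta(zau).\tag{5}$$

Now let $x,y\in K_p$ with $y\sqsubseteq x$. We claim:

1. if $yb\in K_p$ for an output $b$, then $xb\in K_p$;
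2. if $y\preceq x$, then $\delta(y)\subseteq\delta(x)$.

Suppose that $y\ne x$, and let $z$ be their longest common prefix. By Lemma 2(a), $x$ begins with $za$ for an input $a$, and either $y=zuay'$ or $y=zu$, with $u\in O_p^*$. Replace $y$ by $\tilde y=zauy'$ or $\tilde y=zau$, respectively. Then $\tilde y\sqsubseteq x$, and the common prefix with $x$ is longer.

In the first case, (5) gives $\delta(y)\subseteq\delta(\tilde y)$. The second case does not occur when $y\preceq x$. In that case, (5) applied to $u$ gives $\tilde y\in K_p$, and (5) applied to $ub$ shows that $yb\in K_p$ implies $\tilde yb\in K_p$. Repeating the replacement proves both claims.

Let $vb$ be a conversation with $v\in\mathrm{Sync}(S_L)$ and $b\in O_p$. Lemma 3(b) and claim 1 give $v|_p\,b\in K_p$. Hence $vb\in\mathrm{Conv}_1(S_L)\subseteq\mathrm{Sync}(S_L)$. By induction, all conversations lie in $\mathrm{Sync}(S_L)$. Claim 2 gives the condition on states.

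Finally, conformance of the 1-bounded executions can be checked in a finite graph, by tracking the sets $\delta_p(v|_p)$ along with the configuration. ∎

According to [14], the two forms of synchronizability coincide for projected systems and are decidable. With the definitions used here, the stronger form is decidable by Proposition 10, while the language form is undecidable by Section 5.5. A small example separates them. Let $a$ go from $q$ to $p$, let $b$ and $c$ go from $p$ to $q$, and let $L$ consist of the prefixes of $abc$ and $ba$. Then $\mathrm{Conv}(S_L)=\mathrm{Sync}(S_L)=L$. With deterministic peers, however, the execution $!a\,!b\,?a\,?b$ does not conform.

### 6.2 Accepting states

In the setting of [6], each peer has a regular set $F_p$ of accepted histories. A conversation is *complete* if it comes from an execution that ends with empty mailboxes and accepted histories. The specification is an arbitrary regular language, not necessarily prefix-closed.

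**Proposition 11.** *It is undecidable whether a regular language is the set of complete conversations of some system, even with two peers.*

*Proof.* Use the notation of Section 5.1. Let $q$ send the letters of $A$ to $p$, and let $p$ send the letters of $T$ to $q$. Write $\preceq$ for the order of $p$; the order of $q$ is its reverse.

By Lemma 3(a), $v$ is a complete conversation exactly when $y\preceq v\preceq x$ for some $y\in F_p$ and $x\in F_q$. The set of complete conversations is therefore *convex*: it contains every word that lies between two of its words. Conversely, a convex regular language $L$ is obtained by taking $F_p=F_q=L$.

Let $L=X\cup Y$. Comparable words have the same projection on $T$. So the only distinct words of $L$ that can be comparable are $x_\pi$ and $y_\pi$ for the same $\pi$. The relation $x_\pi\preceq y_\pi$ fails at the output $t_2$.

If the queue automaton does not accept, then $L$ is an antichain by (1), and so it is convex. If $\pi$ is an accepting run, exchange the second and third letters of $x_\pi$. The resulting word $v=t_1t_2a_0a_0\cdots$ satisfies $y_\pi\preceq v\preceq x_\pi$ and differs from both. So $v\notin L$, and $L$ is not convex. ∎

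### 6.3 Peer-to-peer queues

Now give each channel its own FIFO queue, and keep all other definitions of Section 1. A peer can then reorder inputs from different senders, which allows a direct reduction.

**Proposition 12.** *Realizability with peer-to-peer queues is undecidable for three peers.*

*Proof.* Take an instance $(u_i,v_i)_{i\in B}$ of Post's correspondence problem, with nonempty words over an alphabet $A$ disjoint from $B$. Put
$$X'=\{i\,u_i:i\in B\}^+,\qquad Y'=\{v_i\,i:i\in B\}^+.$$
These languages are disjoint. The instance has a solution exactly when some $x\in X'$ and $y\in Y'$ have the same projection on $A$ and the same projection on $B$.

Let $q$ send the letters of $A\cup\{\dashv\}$ to $p$, and let $r$ send those of $B\cup\{\#\}$ to $p$. Add messages $\mathrm{go}_i$ from $q$ to $r$, a message $\mathrm{ack}$ from $r$ to $q$, and a message $\top$ from $p$ to $q$. Define $\eta(a)=a$ for $a\in A\cup\{\dashv\}$, and $\eta(i)=\mathrm{go}_i\;i\;\mathrm{ack}$ for $i\in B\cup\{\#\}$. Let $L$ be the set of prefixes of
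$$\eta(X'\#{\dashv})\ \cup\ \eta(Y'\#{\dashv})\,\top.$$

Suppose there is no solution. In $S_L$, peer $q$ waits for an acknowledgement after each $\mathrm{go}_i$, and $r$ sends only in response to $\mathrm{go}_i$. So the messages sent by $q$ and $r$ form a prefix of $\eta(z\#{\dashv})$ for some $z\in X'\cup Y'$. Peer $p$ sends $\top$ only after receiving $y\#{\dashv}$ for some $y\in Y'$. By then the whole word $\eta(z\#{\dashv})$ has been sent, and $y$ and $z$ have the same projections on $A$ and on $B$. Hence $z\in Y'$. Thus $S_L$ realizes $L$.

Now suppose that $x,y$ witness a solution and that some system realizes $L$. Take an execution with conversation $\eta(x\#{\dashv})$. Peer $p$ sends nothing in it, so we may delete all actions of $p$. The two queues of $p$ then hold exactly the words sent to $p$ in $\eta(y\#{\dashv})$. Append the actions that $p$ performs, up to and including $!\top$, in an execution with conversation $\eta(y\#{\dashv})\top$. This gives the conversation $\eta(x\#{\dashv})\top\notin L$, a contradiction. ∎

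With two peers, peer-to-peer queues and mailboxes coincide. By Theorem 1(a), three is therefore the least number of peers for which realizability of choreographies is undecidable, under either semantics.
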